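\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\coef}{coef}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Berge's knots as divide knots: a proof by billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.~Yamada proved that, up to mirror image, Berge's knots of Type III, IV, V
and VI are the divide knots of L-shaped plane curves, and that the area of
the curve exceeds the coefficient of the lens space surgery by $0$ or $1$.
We give a short proof directly from A'Campo's definition. An L-shaped curve
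is a billiard path, and its link is a closed braid in which equally spaced
points slide around one rectangle and then around a smaller one. These two
rotations are the two factors of a braid of Berge's form.
\end{abstract}

\section{Introduction}

A \emph{lens space surgery} is a Dehn surgery on a knot in $S^3$ whose result
is a lens space; its slope is called the \emph{coefficient}. The early
examples were surgeries on torus knots (Moser \cite{Mo}), on cable knots
(Bailey--Rolfsen \cite{BR}) and on some hyperbolic knots (Fintushel--Stern
\cite{FS}). Berge \cite{Bg} explained them by one construction and gave a
list of twelve Types, in three families:
\begin{enumerate}
\item[(1)] knots in a solid torus that have a solid torus surgery
(Types I--VI, see \cite{Bg2});
\item[(2)] knots on a fiber surface of genus one (Types VII and VIII);
\item[(3)] sporadic knots (Types IX--XII).
\end{enumerate}
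Types I and II are torus knots and cables of them. This paper treats the rest
of the first family.

\medskip\noindent
\textbf{Notation.} The letter $\cX$ stands for III, IV, V or VI. Following
Yamada \cite{Y}, we write $K_\cX(\delta,\varepsilon,A,k,t)$ for the knots of
Type $\cX$; see Section~\ref{sec:Berge}. Reversing the sign $\delta$ gives
the mirror image.

\medskip
A \emph{divide} is a generic, properly immersed system of arcs and circles in
a disk. A'Campo \cite{A1,A2} assigned to a divide $P$ a link $L(P)\subset
S^3$, generalizing the links of plane curve singularities. A polygonal curve
is made into a divide by rounding its corners.

\begin{defn}[\cite{Y}]
Let $X$ be the union of the lines $x\pm y\in2\mathbb Z$. An \emph{L-shaped
region} $\cL$ is an L-shaped hexagon with horizontal and vertical edges and
vertices in $\mathbb Z^2$. If its concave corner is not on $X$, we call
$P=X\cap\cL$ an \emph{L-shaped curve}, and write $\area(P)$ for the area
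of~$\cL$.
\end{defn}

The curve in Figure~\ref{fig} has area $18$. It presents the pretzel knot of
type $(-2,3,7)$, on which $18$-surgery gives a lens space. The following three
theorems are the main results of Yamada \cite{Y}.

\begin{thm}\label{thm:0}
Each of Berge's knots of Type III, IV, V or VI is, up to mirror image, the
divide knot of an L-shaped curve.
\end{thm}

\begin{thm}\label{thm:1}
Let $P=P_\cX(\varepsilon,A,k,t)$ be the L-shaped curve given by formula
\eqref{eq:curve}. Then
\[
L(P)=K_\cX(\delta_\cX,\varepsilon,A,k,t),\qquad
\delta_\cX=-\varepsilon\sgn(t),
\]
where $\sgn(0)=1$. This knot is the closure of a positive braid, and the knot
with the opposite $\delta$ is the closure of the inverse braid.
\end{thm}

\begin{thm}\label{thm:2}
The coefficient $\coef(L(P))$ of the Type $\cX$ surgery on the knot in
Theorem~\ref{thm:1} is positive, and
\[
\area(P)-\coef(L(P))=0\ \text{ or }\ 1.
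\]
\end{thm}

The substance of these theorems is the computation of the link of an L-shaped
curve. Yamada first applies the theorem of Couture and Perron \cite{CP} (see
also \cite{Hi,FPST}), which produces a word in alternating blocks of even and
odd generators. He then constructs a braid conjugating this word to Berge's
form, in a sequence of five claims with parity cases
\cite[Lemma~3.5]{Y}. The individual curves are built by adding squares and
checked case by case. His later paper \cite{Y2}, on sporadic knots, also
relies on \cite{CP}.

Our proof (Proposition~\ref{prop:braid}) needs neither the theorem of Couture
and Perron nor that conjugation. We keep each position coordinate of the
curve together with its own velocity. The vertical pair serves as the time of
a braid, and the horizontal pair simply goes around a rectangle. The proof
uses nothing about divides except the definition, and nothing about Berge's
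knots except his description of them as closed braids with given
coefficients. It treats all Types at once.

Several ingredients are old. Using the height of a divide as the time of a
braid is the idea of \cite{CP}. The rectangular case, which gives torus
links, is in \cite{CP} and Goda--Hirasawa--Yamada \cite{GHY}. The coordinates
$s,\tau$ below are the classical unfolding of a billiard, and the reading of
$\sigma_{n-1}\cdots\sigma_1$ as a rotation is standard (compare \cite{BKL}).
The curves themselves, and the reduction of Berge's braids to positive ones,
are Yamada's.

Section~\ref{sec:Berge} recalls Berge's knots, and Section~\ref{sec:L}
computes the link of an L-shaped curve. The curves are written down in
Section~\ref{sec:curves} and the theorems are deduced in
Section~\ref{sec:proof}. Section~\ref{sec:obs} contains two remarks. The table
of parameters follows the references.

\section{Berge's knots of Type III, IV, V and VI}\label{sec:Berge}

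Put $W(n)=\sigma_{n-1}\cdots\sigma_2\sigma_1$. Braid words are read from left
to right. Berge \cite{Bg2} specifies his knots as closed braids, and we take
this as their definition.

\begin{defn}[Berge \cite{Bg2}, in the notation of \cite{Y}]
Let $\delta,\varepsilon\in\{\pm1\}$ and let $k\ge0$ and $t$ be integers. Take
$a,A,B,r$ from the row of Type $\cX$ in Table~\ref{tbl}, and put
$b=-\delta\varepsilon(r+tB)$. The knot $K_\cX(\delta,\varepsilon,A,k,t)$ is
the closure of the braid
\begin{equation}\label{eq:Berge}
W(B)^b\,W(A+1-a)^\delta
\end{equation}
of index $B$. The coefficient of its Type $\cX$ surgery is $bB+\delta A$.
\end{defn}

All we need from the table is that
\begin{equation}\label{eq:ineq}
a\in\{0,1\},\qquad 4\le 2A\le B,\qquad 0<r<B.
\end{equation}
In particular $1<A+1-a<B$, and $r+tB$ is nonzero with the sign $\sgn(t)$.
Reversing $\delta$ reverses $b$. This turns \eqref{eq:Berge} into a conjugate
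of its inverse, and so turns the knot into its mirror image. We have $b>0$
exactly when $\delta=\delta_\cX$.

The next identity removes a negative last factor (compare
\cite[Lemma~2.3]{Y}).

\begin{lem}\label{lem:neg}
For $1<m<n$, the braids $W(n)^bW(m)^{-1}$ and $W(n)^{b-1}W(n-m+1)$ of index
$n$ are conjugate.
\end{lem}

\begin{proof}
The first braid equals $W(n)^{b-1}\sigma_{n-1}\cdots\sigma_m$. Conjugate it
by $W(n)^{m-1}$, using $W(n)\sigma_iW(n)^{-1}=\sigma_{i-1}$ for $1<i<n$.
\end{proof}

\section{L-shaped curves and their divide links}\label{sec:L}

\subsection{Divide links}

For a divide $P$ in the unit disk, let $TP$ be the set of pairs $(p,\nu)$,
where $p=(x,y)$ is a point of $P$ and $\nu=(u,v)$ is tangent to a branch of
$P$ at $p$. A'Campo's definition is
\[
L(P)=TP\cap\{|p|^2+|\nu|^2=1\}.
\]
The sphere is oriented by the complex coordinates $(x+iu,\,y+iv)$, or
equivalently by their conjugates. An arc of $P$ gives one component of $L(P)$
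and a circle gives two.

The roundness of the sphere plays no role. We may deform the disk, together
with $P$, into a rectangle $R$, measure $\nu$ in the maximum norm, and let
the exponent $2$ in the equation of the sphere increase to $\infty$. The link
only moves by an isotopy. So for a divide in a rectangle $R$ we use
\[
S^3=\partial(R\times Q),\qquad L(P)=TP\cap S^3,\qquad Q=[-1,1]^2 .
\]

\subsection{L-shaped curves as billiard paths}

For integers $0<m<n$ and $0<c<d$, put
\[
\cL=\bigl([0,n]\times[0,c]\bigr)\cup\bigl([0,m]\times[0,d]\bigr),
\qquad R=[0,n]\times[0,d].
\]
Let $P[m,n;c,d]$ be the intersection of $\cL$ with the lines
\begin{equation}\label{eq:lines}
x\pm y\equiv m+c+1\pmod 2 .
\end{equation}
These lines form a translate of $X$ that misses the concave corner $(m,c)$.
So $P=P[m,n;c,d]$ is an L-shaped curve, and
\begin{equation}\label{eq:area}
\area(P)=nc+m(d-c).
\end{equation}
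It is a union of billiard paths in $\cL$. Its ends are at convex corners of
$\cL$, all of which lie on $\partial R$, so it is a divide in $R$.

\begin{lem}\label{lem:billiard}
Up to isotopy, $L(P)$ is the set of states $(x,y;u,v)$ of a billiard ball
that runs along $P$, in either direction, with velocity $(u,v)=(\pm1,\pm1)$,
under the following rules.
\begin{enumerate}
\item[(1)] In a bounce off a vertical wall, $u$ runs through $[-1,1]$ from
its old value to its new one, and the other coordinates stay fixed. At a
horizontal wall, $v$ does the same.
\item[(2)] At an end of $P$, the ball bounces off the vertical wall and then
off the horizontal wall.
\end{enumerate}
\end{lem}

\begin{proof}
Over a straight piece of $P$, the vector $\nu$ is one of two opposite
vertices of $Q$. Along a rounded corner, the tangent line turns monotonically
through the direction of the wall, so the two lifts of the corner are graphs
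over two opposite edges of $Q$. Shrinking the rounding to a point is an
isotopy of these graphs, and gives (1). At an end $p\in\partial R$, the
square $\{p\}\times Q$ lies in $S^3$ and meets the link only in a diagonal.
Pushing the diagonal onto two edges gives (2).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[gray!20] (0,0)--(5,0)--(5,3)--(3,3)--(3,4)--(0,4)--cycle;
\draw[dashed] (0,0) rectangle (5,4);
\draw[thick] (5,0)--(1,4)--(0,3)--(3,0)--(5,2)--(4,3)--(1,0)--(0,1)--(3,4);
\begin{scope}[shift={(8,2)}]
\fill[gray!20] (0,-1) rectangle (3,1);
\draw (0,-1) rectangle (5,1);
\draw (3,-1)--(3,1);
\draw[->,thick] (0.6,-1)--(1.2,-1);
\draw[->,thick] (1.2,1)--(0.6,1);
\draw[->,thick] (3,-0.3)--(3,0.3);
\draw[->,thick] (5,-0.3)--(5,0.3);
\fill (2,1) circle (3pt) node[above=2pt] {$1$};
\fill (0,-1) circle (3pt) node[below=2pt] {$2$};
\fill (2,-1) circle (3pt) node[below=2pt] {$3$};
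\fill (4,-1) circle (3pt) node[below=2pt] {$4$};
\fill (4,1) circle (3pt) node[above=2pt] {$5$};
\node at (1.5,0) {$Z_3$};
\end{scope}
\end{tikzpicture}
\caption{Left: the curve $P[3,5;3,4]$. Right: its braid. Five balls advance
three places around the large rectangle $Z_5$, and then three of them advance
one place around $Z_3$.}
\label{fig}
\end{figure}

\subsection{The braid of an L-shaped curve}

\begin{prop}\label{prop:braid}
The link of $P[m,n;c,d]$ is the closure of the braid $W(n)^c\,W(m)^{d-c}$ of
index $n$.
\end{prop}

\begin{proof}
Use the coordinates $z=x-iu$ and $w=y-iv$, and the rectangles
\[
Z_h=\{z: 0\le x\le h,\ |u|\le1\}\quad(h=m,n),\qquad
Y=\{w: 0\le y\le d,\ |v|\le1\}.
\]
Then $S^3=\partial(Z_n\times Y)$, and $Z_n\times\partial Y$ is a standard
solid torus in it.

\smallskip\noindent
\emph{Step 1: making $w$ the time.}
Along the link in Lemma~\ref{lem:billiard}, $w$ travels counterclockwise
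around $\partial Y$, with one exception. When the ball bounces off the wall
$\{y=c,\ x>m\}$, the point $w$ cuts across $Y$ along the chord $y=c$. During
such a bounce $z$ is a constant $z_0\in\partial Z_n$, so the disk
\[
\{z_0\}\times\{w\in Y: y\ge c\}
\]
lies in $S^3$. It meets the link only in the chord, since $\cL$ has no point
with $x>m$ and $y>c$. The disks for different bounces are disjoint, and we
push each chord across its disk. Thus a ball that hits this wall now
\emph{waits} at $z_0$ while $w$ runs through the part $y\ge c$ of
$\partial Y$.

The link now lies in $Z_n\times\partial Y$, and $w$ stops only during bounces
off vertical walls. By a small isotopy, let each of these take place during a
short preceding interval of $w$. The link is then a closed braid: it is a
motion of finitely many balls in the $z$-plane, with $w\in\partial Y$ as
time.

\smallskip\noindent
\emph{Step 2: the motion.}
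The quantity $s=ux$, taken modulo $2h$, measures horizontal distance
counterclockwise along $\partial Z_h$. The quantity $\tau=vy$ does the same
along $\partial Y$. By \eqref{eq:lines}, the states of the billiard between
bounces are exactly those with $(x,y)\in\cL$ and
\[
s\equiv\tau+m+c+1\pmod 2 .
\]
So the moving balls are spaced $2$ apart and advance at the same rate as
$\tau$. At both of the times with $y=c$, the balls occupy the same $n$ places
\[
s=2j-1-m\qquad(j=1,\dots,n)
\]
of $\partial Z_n$. Places $1,\dots,m$ have $x<m$, and the others have $x>m$.
The motion therefore has two parts (Figure~\ref{fig}).
\begin{itemize}
\item While $y\le c$, all $n$ balls slide counterclockwise around
$\partial Z_n$ by the distance $2c$, that is, by $c$ places.
\item While $y\ge c$, the balls at places $1,\dots,m$ slide counterclockwise
around $\partial Z_m$ by the distance $2(d-c)$, that is, by $d-c$ places. The
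others wait outside $Z_m$.
\end{itemize}

\noindent
\emph{Step 3: the word.}
Deform the $z$-plane so that $Z_n$ becomes a half-disk in the upper
half-plane, with the places at the points $1,\dots,n$ of its diameter. The
side $x=m$ of $Z_m$ starts between places $m$ and $m+1$ and ends between
places $n$ and $1$; we put the latter end on the semicircle. For both $h=n$
and $h=m$, the loop $\partial Z_h$ now runs along the real axis through
$1,\dots,h$ and returns through the upper half-plane. Sliding by one place
along it shifts $1,\dots,h-1$ one step to the right and carries $h$ above them
to $1$. This is $\sigma_{h-1}\cdots\sigma_1=W(h)$, where $\sigma_i$ is the
counterclockwise half-twist, which is the positive crossing for the complex
orientation. The two parts of the motion are thus $W(n)^c$ and $W(m)^{d-c}$.
\end{proof}

\section{Construction of the curves}\label{sec:curves}

Given $\cX$ and $(\varepsilon,A,k,t)$, choose $\delta=\delta_\cX$, so that
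$b=|r+tB|\ge1$. Define
\begin{equation}\label{eq:curve}
P_\cX(\varepsilon,A,k,t)=
\begin{cases}
P[A+1-a,\,B;\ b,\,b+1] & \text{if }\delta_\cX=1,\\
P[B-A+a,\,B;\ b-1,\,b] & \text{if }\delta_\cX=-1.
\end{cases}
\end{equation}
These are the curves that Yamada obtains by adding squares
\cite[Sections 4 and 5]{Y}.

The parameters in \eqref{eq:curve} are admissible. By \eqref{eq:ineq}, the
first entry lies strictly between $1$ and $B$. In the second case we also
need $b\ge2$. If $b=1$ and $\delta=-1$, then by Lemma~\ref{lem:neg} the braid
\eqref{eq:Berge} would be conjugate to $W(B-A+a)$. This braid does not involve
the last strand, so its closure is not a knot.

\medskip\noindent
\textbf{Demonstration.} Take Type III with $(\varepsilon,A,k,t)=(1,2,0,0)$.
Then $a=0$, $B=5$, $\delta_\cX=-1$ and $b=4$. Berge's braid is
$W(5)^4W(3)^{-1}$, with coefficient $18$. Formula \eqref{eq:curve} gives the
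curve $P[3,5;3,4]$ of Figure~\ref{fig}, whose braid is $W(5)^3W(3)$.

\section{Proof of Theorems \ref{thm:0}, \ref{thm:1} and \ref{thm:2}}
\label{sec:proof}

Let $P$ be the curve \eqref{eq:curve}, and keep $\delta=\delta_\cX$.

\begin{proof}[Proof of Theorems~\ref{thm:0} and~\ref{thm:1}]
By Proposition~\ref{prop:braid}, $L(P)$ is the closure of the positive braid
\[
W(B)^bW(A+1-a)\ \text{ if }\delta=1,\qquad
W(B)^{b-1}W(B-A+a)\ \text{ if }\delta=-1.
\]
The first is Berge's braid \eqref{eq:Berge}, and the second is conjugate to
it by Lemma~\ref{lem:neg}. Hence $L(P)=K_\cX(\delta_\cX,\varepsilon,A,k,t)$.
As this is a knot, $P$ is a single immersed arc. The opposite $\delta$ gives
the inverse braid, up to conjugacy, and the mirror image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The coefficient is $bB+\delta A\ge B-A>0$. By \eqref{eq:area}, the area is
$bB+A+1-a$ if $\delta=1$, and $bB-A+a$ if $\delta=-1$. Therefore
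\[
\area(P)-\coef(L(P))=
\begin{cases}
1-a & \text{if }\delta_\cX=1,\\
a & \text{if }\delta_\cX=-1.
\end{cases}
\]
The difference is thus $0$ if $(-1)^a\varepsilon\sgn(t)=1$, and $1$ otherwise.
This is also the precise form given in \cite[Lemma~5.3]{Y}.
\end{proof}

\section{Further observations}\label{sec:obs}

Two other facts from \cite{Y} can be seen in the motion of the balls; neither
was used above. First, adding an $n\times n$ square along the bottom edge of
$\cL$ increases $c$ and $d$ by $n$. Every ball then makes one more lap of
$\partial Z_n$, so the link gains a full twist while the area gains $n^2$.
Second, we may use $z$ as the time instead of $w$. The same link then appears
as the closure of the braid $W(d)^mW(c)^{n-m}$ of index $d$.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|l|l|c}
Type & $a$ & $A$ & $B$ & $r$\\
\hline
III & $0$ & $A\ge2$ & $(3+2k)A-\varepsilon$ & $2A$\\
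IV & $1$ & $A\ge5$, odd & $\bigl((5+2k)A-\varepsilon\bigr)/2$ & $A$\\
V \ ($\varepsilon=1$) & $1$ & $A\ge3$, odd & $(2+k)A+1$ & $A$\\
V \ ($\varepsilon=-1$) & $1$ & $A\ge3$, odd & $(3+k)A-1$ & $A$\\
VI \ ($\varepsilon=-1$, $k=0$) & $0$ & $A\ge4$, even & $2A+1$ & $A-1$
\end{tabular}
\caption{Berge's parameters \cite{Bg2}, with $k$ and $t$ as in \cite{Y}. In
every row $b=-\delta\varepsilon(r+tB)$.}
\label{tbl}
\end{table}

\end{document}
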